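\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{h_{\rm lin}}
\newcommand{\Ti}{T_{\rm init}}
\newcommand{\Tcy}{T_{\rm cyc}}
\newcommand{\gY}{\gamma_{\rm Y}}

\begin{document}

\title{Exact annealing threshold and fatigue exponents in a mean-field glass under oscillatory shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the H\'ebraud-Lequeux model under sinusoidal shear at any finite frequency, and prove that it has a sharp annealing threshold. Poorly annealed glasses yield continuously at one common amplitude $\gamma_*$, whereas stable glasses remain elastic beyond it and yield with a jump. The steady plastic activity scales as $(\gamma_0-\gamma_*)^{5/2}$. For preparations close to the marginal state we obtain the yield line, the energy cusp and the energy jump in closed form. There the fatigue life diverges as $(\gamma_0-\gY)^{-2}$. This is the exponent measured in three-dimensional simulations, while earlier mean-field theories gave $1/2$.
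\end{abstract}

\maketitle

An amorphous solid that is sheared back and forth has two possible fates. At small strain amplitude $\gamma_0$ its irreversible rearrangements die out, and above a yield amplitude $\gY$ they continue forever~\cite{reviews,cyclic}. The position of this boundary sets the fatigue limit of the material, and the slow dynamics near it sets the fatigue life.

Both depend on how the glass was made. Yeh \textit{et al.}~\cite{Yeh} and Bhaumik \textit{et al.}~\cite{Bhaumik} found in simulations that the preparation temperature $\Ti$ has a threshold value $T_{\rm c}$. Above it lies a mechanical annealing (MA) regime, where all samples share one yield amplitude and the energy has a cusp. Below it lies a thermal annealing (TA) regime, where $\gY$ grows with stability and the energy and dissipation jump. Maity \textit{et al.}~\cite{Maity} later measured a number of cycles to failure $n_{\rm f}\propto(\gamma_0-\gY)^{-2}$ at finite shear rate.

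Landscape models~\cite{Sastry} and lattice models~\cite{Liu,Khandare,Walker} reproduce much of this behavior. The closest theory is due to Parley, Sastry, and Sollich~\cite{PSS}, who studied the H\'ebraud-Lequeux (HL) model~\cite{HL} with disordered thresholds. They derived the amplitude at which a fluid state appears, assuming that its activity vanishes continuously. They obtained the two annealing regimes numerically, with a fatigue time compatible with an exponent $1/2$. Sarkar \textit{et al.}~\cite{Sarkar} derived the exponent $1/2$ for models with finitely many states, together with an exponent $1$ for the relaxation time at the common yield point. To our knowledge, the measured exponent $2$ has not been derived, and neither has the way in which $\gY$ and the jumps emerge at $T_{\rm c}$.

Here we obtain these results for the original HL model. All its elements have the same threshold, a case that was considered too simple to show this phenomenology~\cite{PSS}. We first establish the two regimes for thermal preparations, and then solve the critical region. Complete proofs are in the Supplemental Material (SM). No numerical work is involved.

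Each element of the model carries a strain $x+\gamma(t)$, where $\gamma(t)=\gamma_0\cos(2\pi t/\Tcy)$ and $\gamma_0<1/2$. When this strain exceeds $1$ in magnitude, it is reset to zero at unit rate. Each such event adds noise to the other elements. The distribution of $x$ obeys
\begin{equation}\label{eq:HL}
\partial_tP=\alpha Y\partial_x^2P-\mathbf 1_{|x+\gamma|>1}P+Y\delta(x+\gamma),
\end{equation}
where $Y(t)=\int_{|x+\gamma|>1}P\,dx$ and $0<\alpha<1/2$. For a bounded initial density with finite variance and $Y(0)>0$, the solution exists, is unique, and has $Y>0$ at all finite times~\cite{CCG}.

It is convenient to use the internal time $s=\alpha\int_0^tY\,dt'$, which counts plastic events. We say that the glass \emph{arrests} if $s_\infty=s(t\to\infty)$ is finite, and that it \emph{yields} otherwise. We define $\gY$ as the infimum of the amplitudes at which it yields, or $1/2$ if there are none. The observables are the energy at zero strain, $U=\langle x^2\rangle/2$, and the activity per cycle, $\Delta(t)=s(t)-s(t-\Tcy)$. Near the transition each event dissipates a work close to $\gamma_0$, so $\Delta$ also measures the phase lag. We set
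\[
\gamma_*=\tfrac12-\alpha,\qquad \eps=\gamma_0-\gamma_*,\qquad a=1-\gamma_0,
\]
and $a_*=1-\gamma_*$. The notation $X\asymp X'$ means $cX'\le X\le CX'$ with positive constants, which may depend on $\alpha$ and $\Tcy$.

We begin with thermal preparations, for which $P(x,0)$ is a centered Gaussian of variance $\Ti$.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $\gamma_*<1/5$, and let $\Tcy$ be arbitrary.}

\textit{(i) Every preparation arrests when $\gamma_0<\gamma_*$.}

\textit{(ii) If $\Ti\ge1/[2\ln(1+2\gamma_*)]$, the glass yields for all $\gamma_*\le\gamma_0\le1/5$. Hence $\gY=\gamma_*$.}

\textit{(iii) For any $\gamma_1<1/2$, a glass with low enough $\Ti$ arrests for all $\gamma_0\le\gamma_1$.}

\textit{(iv) Any preparation, Gaussian or not, that yields at $\gamma_*<\gamma_0\le1/5$ has a long-time mean activity}
\begin{equation}\label{eq:beta}
\overline\Delta\asymp(\gamma_0-\gamma_*)^{5/2},
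\end{equation}
\textit{with constants independent of the preparation.}
\medskip

It follows that $T_{\rm c}=\sup\{\Ti:\gY>\gamma_*\}$ is positive and finite, and that $\gY$ is exactly constant above it. The threshold is therefore a singularity and cannot be a smooth crossover. In case (ii) the activity rises continuously from zero. Whenever $\gamma_*<\gY<1/5$, it jumps by at least $c(\gY-\gamma_*)^{5/2}$. The value $\gamma_*$ is the single-threshold case of the transition line of Ref.~\cite{PSS}, obtained here without assuming continuity.

The exponent $5/2$ comes from a boundary layer. Such layers are familiar in the HL model at rest and in uniform shear~\cite{layers}, but oscillations change their scaling. Only elements with positive overshoot $\xi=|x|-a$ can yield. The density vanishes linearly at the edge of the distribution, so a layer of width $h$ holds a mass of order $h^2$. This layer is unstable only near the peaks of the strain, for a time of order $h^{1/2}$ per cycle. Thus $\Delta\asymp h^{5/2}$.

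To find $h$, let $Q(y,s)=\alpha\,{\rm Prob}(|x|>y)$ and
\[
R=Q-Q^\circ,\qquad Q^\circ=\tfrac12\big[(a-y)_+^2-(\gamma_0-y)_+^2\big].
\]
An event takes $|x|$ from $a+\xi$ to $\gamma_0-u$, where the lag $u=\gamma_0-|\gamma(t)|$ is always smaller than $\xi$. Write $\mu[\cdot]$ for the average over the elements that yield at a given instant. Equation~(\ref{eq:HL}) then gives exactly
\begin{equation}\label{eq:R}
R_s=R_{yy}-\mathbf 1_{\gamma_0-u<y<\gamma_0}-\mathbf 1_{y>a}\,\mu[\xi>y-a],
\end{equation}
with $R(0,s)=\eps$. At $\eps=0$, the profile $R=0$ is the marginal state, a trapezoidal density $P_*$ with energy $U_*=(a_*^2+\gamma_*^2)/12$.

Close to this state, the mean overshoot $h$ equals the slope of $R$ just inside the edge. The mean lag is $h/3$, because the peak of a cosine is parabolic. The SM shows that $R$ is then approximated on $[0,a]$ by the solution of the linear problem
\begin{equation}\label{eq:lin}
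W_s=W_{yy}-\tfrac13h\,\delta(y-\gamma_0),\qquad h=-W_y(a,s),
\end{equation}
with $W(0,s)=\eps$ and $W(a,s)=0$. At $\gamma_0=\gamma_*$ its modes are
\begin{equation}\label{eq:modes}
\varphi_n=\theta_n^{-1}\big[\sin\theta_n(a_*-y)+\tfrac13\sin\theta_n(\gamma_*-y)_+\big].
\end{equation}
They decay at rates $\lambda_n=\theta_n^2$, where $0<\theta_1<\theta_2<\dots$ solve $\sin\theta a_*+\frac13\sin\theta\gamma_*=0$.

We now allow any $0<\alpha<1/2$ and prepare the glass near $P_*$, by displacing each local strain as $x\to x+\eta\zeta(x)$ with $\eta\ll1$. The function $\zeta$ is odd, Lipschitz, and smooth on $[\gamma_*,a_*]$, with $\zeta(a_*)>0$. To first order, $Q$ changes by $\eta\varphi$, where $\varphi=\zeta(y)\min(a_*-y,a_*-\gamma_*)$. We take $\eps=\eta g$, with $g$ in a compact subset of $(-\zeta(a_*),\infty)$. To leading order, Eq.~(\ref{eq:lin}) gives
\begin{equation}\label{eq:hlin}
\hl(s)=\eta\,[h_\varphi(s)+g\chi(s)].
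\end{equation}
With Laplace variable $k^2$ and $D=\sinh ka_*+\frac13\sinh k\gamma_*$, the transforms of the two functions are
\begin{equation}\label{eq:laplace}
\hat h_\varphi=\frac1D\int_0^{a_*}\!\!\varphi\sinh ky\,dy,\quad
\hat\chi=\frac{\sinh ka_*+\sinh k\gamma_*}{k^2D}.
\end{equation}
One has $\chi\ge1$ and $\chi(\infty)=\chi_\infty=1/(a_*+\gamma_*/3)$. Errors are measured against the envelope $\ell(s)=|\eps|+\eta e^{-\lambda_1s}$.

\medskip\noindent\textbf{Theorem 2.} \textit{For every $\nu>0$ there is an $\eta_0>0$ such that the following statements hold for $\eta<\eta_0$.}

\textit{(a) If $\hl\ge\nu\ell$ on $[0,S]$, then $s_\infty>S$. On this interval, after the first cycle, $\Delta\asymp\hl^{5/2}$, with constants independent of $\nu$, $\eta$, $g$, and $S$.}

\textit{(b) If $\hl(S)\le-\nu\ell(S)$, then $s_\infty<S$.}

\textit{(c) For all $s<s_\infty$, up to an error $\nu\ell(s)$,}
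\begin{equation}\label{eq:U}
U=U_*+\kappa_+\eps+\frac1{\alpha\chi_\infty}\int_s^\infty(\hl-\eps\chi_\infty)\,ds',
\end{equation}
\textit{where $\kappa_+=2a_*\gamma_*/[3(3a_*+\gamma_*)]$.}
\medskip

In words, the glass arrests when $\hl$ reaches zero. Writing $\hl=\eta\chi\,(g-G)$ with $G=-h_\varphi/\chi$, we obtain the yield line
\begin{equation}\label{eq:line}
\gY=\gamma_*+\eta g_{\rm Y}+o(\eta),\qquad g_{\rm Y}=\sup_sG(s)\ge0 .
\end{equation}

Consider first preparations with $h_\varphi\ge ce^{-\lambda_1s}$ for all $s$, which form the MA regime. Part (a) then applies at all times for every $\eps\ge0$, so $\gY=\gamma_*$ exactly, even at finite $\eta$. The number of cycles is $n\asymp\int ds/\Delta$. At $\gamma_0=\gamma_*$ this gives
\begin{equation}
\Delta\asymp n^{-1},\qquad U-U_*\asymp n^{-2/5}\qquad(n\to\infty).
\end{equation}
On either side of $\gamma_*$, the energy comes within $O(|\eps|)$ of its final value after $n\asymp|\eps|^{-5/2}$ cycles.

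For $\eps<0$ and $|\eps|\ll\eta$, arrest occurs when the slowest mode has decayed to $|\eps|\chi_\infty$. Equation~(\ref{eq:U}) then gives the final energy, to leading order in $\eta$ and $\eps/\eta$:
\begin{equation}\label{eq:cusp}
U-U_*\simeq\begin{cases}\kappa_+\,\eps,&\eps>0,\\ \big[(\alpha\lambda_1)^{-1}-\kappa_+\big]\,|\eps|,&\eps<0.\end{cases}
\end{equation}
Both coefficients are positive and independent of the preparation. This is a V-shaped cusp like the one observed in Ref.~\cite{Yeh}.

In the TA regime $g_{\rm Y}>0$. Suppose that $G$ has a unique maximum, at $s_*$, and that $G''(s_*)<0$. Just above $\gY$ the activity falls to a deep minimum near $s_*$ and then recovers. We define $n_{\rm f}$ as the number of cycles needed to reach any fixed $S>s_*$. Part (a) gives
\begin{align}
n_{\rm f}&\asymp\eta^{-5/2}\int_0^S\frac{ds}{[g-g_{\rm Y}+(s-s_*)^2]^{5/2}}\nonumber\\
&\asymp\eta^{-1/2}\,(\gamma_0-\gY)^{-2}.\label{eq:fatigue}
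\end{align}
This holds for each $g\in(g_{\rm Y},g_{\rm Y}+1]$ once $\eta$ is small enough, with constants independent of $g$. The inverse-square law thus covers an arbitrarily wide range as $\eta\to0$.

The passage through a parabolic bottleneck is the mechanism identified in Ref.~\cite{Sarkar}. There the activity is linear in the distance from arrest, and the same integral gives $1-1/2$. The boundary layer changes this to $5/2-1/2=2$.

To cross the threshold, take $\varphi=\varphi_2-\tau\varphi_1$, so that $h_\varphi=e^{-\lambda_2s}-\tau e^{-\lambda_1s}$. By Eq.~(\ref{eq:U}) the initial energy decreases linearly with $\tau$, which therefore plays the role of $T_{\rm c}-\Ti$. For $\tau<0$ we are in the MA regime. As $\tau\to0^+$, the maximum of $G$ moves to late times, where $\chi\simeq\chi_\infty$. It lies at $e^{-(\lambda_2-\lambda_1)s_*}\simeq\lambda_1\tau/\lambda_2$, and hence
\begin{equation}\label{eq:psi}
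g_{\rm Y}\simeq\frac{\lambda_2-\lambda_1}{\lambda_1\chi_\infty}\Big(\frac{\lambda_1\tau}{\lambda_2}\Big)^{\psi},\qquad
\psi=\frac{\lambda_2}{\lambda_2-\lambda_1}.
\end{equation}
The exponent satisfies $1.29<\psi<1.53$ for all $\alpha$, and it tends to $4/3$ as $\gamma_*\to0$. Just below $\gY$ the glass arrests at $s_*$, and just above it $s\to\infty$. The energy therefore jumps by $U(\infty)-U(s_*)$, which Eq.~(\ref{eq:U}) evaluates to
\begin{equation}\label{eq:jump}
\delta U\simeq\frac1\alpha\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\Big)(\gY-\gamma_*)\propto\tau^\psi .
\end{equation}
The jump in activity scales as $\tau^{5\psi/2}$. Both jumps vanish at the threshold, as in Ref.~\cite{Yeh}.

The threshold is set by the sign of the slowest mode, and energy alone does not determine it. For $0<\tau<\lambda_1/\lambda_2$ the glass starts above $U_*$ and still has $\gY>\gamma_*$. Identifying the threshold with the energy of the marginal state~\cite{Bhaumik,PSS} is thus only approximate in this model.

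In summary, the two regimes of cyclic yielding follow from the HL equation alone, and their critical behavior can be computed. The exponents reflect the shape of the strain peak. If $\gamma_0-|\gamma|\propto|t|^q$ near a peak, the same counting predicts $2+1/q$ for the activity and $3/2+1/q$ for the fatigue life. We have proved only the case $q=2$. Comparing sinusoidal and triangular driving would test the mechanism directly.

The results have definite limits. The model has no shear bands, and the frequency is held fixed, so the quasistatic limit is not covered. Equations~(\ref{eq:line})--(\ref{eq:jump}) are established for preparations near the marginal state. For Gaussian preparations we have not located $T_{\rm c}$ or shown that $\gY$ is monotonic in $\Ti$. Finally, Ref.~\cite{Maity} also finds the exponent $2$ for poorly annealed glasses, where we find a relaxation exponent $5/2$. Whether Eq.~(\ref{eq:fatigue}) explains the three-dimensional data for stable glasses remains to be tested.

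\onecolumngrid
\section*{Supplemental Material}

\subsection*{S1. Three elementary tools}

\textit{Energy balance.} We have $\alpha U=\int_0^\infty yQ\,dy$. Multiplying Eq.~(\ref{eq:R}) by $y$ and integrating gives
\begin{equation}\label{eq:energy}
\alpha\,dU/ds=\eps-(\gamma_0u-u^2/2)-\mu[a\xi+\xi^2/2]\le\eps-a\,\mu[\xi].
\end{equation}

\textit{One-cycle estimate.} An element with $\pm x>a$ is unstable when $u_\pm=\gamma_0\mp\gamma(t)<\xi$. For $\xi\le1$ this lasts a time $\asymp\sqrt\xi$ per cycle. The noise accumulated over a cycle is a Brownian motion of variance $2\Delta$. Suppose that $\Delta\le c_0w^2$, with $c_0$ a small constant and $w\le1$, and that an element starts the cycle at $\xi_0\ge w$. With probability at least $1/2$, the noise never moves it by $\xi_0/2$. It therefore yields during the cycle, at an overshoot above $\xi_0/2$, with probability at least $c\sqrt w$.

\textit{Barrier.} We have $Q\ge0$ and $Q_s\ge Q_{yy}-1$. Let
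\[
B=\tfrac12(1+\varrho)(b-\xi)_+^2,\qquad \xi=y-a,
\]
where $b$ and $\varrho\ge0$ may depend on $s$. If $B_s\le\varrho$, then $B_s\le B_{yy}-1$ wherever $B>0$. In that case $B-Q$ is a subsolution of the heat equation wherever it is positive. So $Q\ge B$ persists in a region if it holds initially and on the boundary. When $b>0$, a mass of at least $b^2/8\alpha$ then lies at $\xi>b/2$. By the one-cycle estimate, the next cycle has $\Delta\ge cb^{5/2}$. (If $\Delta$ is too large for that estimate to apply, the bound holds trivially.)

\subsection*{S2. Proof of Theorem 1}

\textit{Part (i).} Equation~(\ref{eq:energy}) and $U\ge0$ give $s_\infty\le\alpha U(0)/|\eps|$. This holds for all $0<\alpha<1/2$.

\textit{Part (iii).} Let $v(x,\sigma)$ be the probability that free diffusion from $x$ stays in $(-a,a)$ for an internal time $\sigma$. It decreases with $|x|$. Elements are reset at rate $1/\alpha$ per unit $s$, always to $|x|\le\gamma_0$, and they cannot yield inside $(-a,a)$. Counting those that have stayed inside since their last reset, or since the start, gives
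\[
\int P(x,0)\,v(x,s)\,dx+\frac1\alpha\int_0^sv(\gamma_0,\sigma)\,d\sigma\le1\qquad(s<s_\infty).
\]
For small $s$ the second term exceeds $s/2\alpha$, uniformly in $\gamma_0\le\gamma_1$, whereas $1-v(0,s)$ is exponentially small in $1/s$. The inequality thus fails at some $s_1$ for $\Ti=0$, and by continuity for small $\Ti$. Hence $s_\infty\le s_1$.

\textit{A reflection inequality.} Let $\gamma_*\le\gamma_0\le1/5$ and $d=1/2-\gamma_0$, so that $3/10\le d\le\alpha$. Set $m(s)=Q(a,s)$, and $\tilde R(y)=R(y)-R(1-y)$ on $(0,1/2)$. Since every event has $\xi>u$, Eq.~(\ref{eq:R}) gives
\[
\tilde R_s-\tilde R_{yy}=\mathbf 1_{y<\gamma_0}\,\mu[\xi>\gamma_0-y]-\mathbf 1_{\gamma_0-u<y<\gamma_0}\ge0 .
\]
The boundary values are $\tilde R(1/2)=0$ and $\tilde R(0)=\eps-Q(1)\ge\eps-m$. On $(\gamma_0,a)=(1/2-d,1/2+d)$, the function $R$ solves the heat equation with boundary values $\tilde R(\gamma_0)+m$ and $m$.

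Let $f_1$ and $f_2$ be the positive kernels with Laplace transforms $1/\cosh kd$ and $\sinh kd/\sinh(k/2)$. Solving the two boundary value problems in turn, we find
\begin{equation}\label{eq:refl}
R(\tfrac12,s)\ge\tfrac\eps2\,f_1*f_2*1+\big(f_1-\tfrac12f_1*f_2\big)*m+I(s),
\end{equation}
where $*$ is convolution in $s$. The term $I(s)$ is the contribution of the initial data, and it tends to zero as $s\to\infty$. It is a positive linear functional of $\tilde R(\cdot,0)$ and of the even part of $R(\cdot,0)$ about $1/2$ on $(\gamma_0,a)$.

By the product formula for $\cosh$, $f_1$ is the density of a sum of independent exponential variables whose smallest rate is $z_1=(\pi/2d)^2$. Hence $f_1(s)e^{z_1s}$ is nondecreasing. The kernel $f_2$ decays at the rate $4\pi^2>z_1$. Therefore
\[
f_1*f_2\le f_1\int_0^\infty f_2\,e^{z_1s}ds=\frac{f_1}{\sin(\pi/4d)}\le2f_1,
\]
where the last step uses $d\ge3/10$. The term containing $m$ in Eq.~(\ref{eq:refl}) is thus nonnegative, whatever the dynamics.

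\textit{Part (ii).} Let $p(y)=2P(y,0)$ and $c_1=\alpha[1-p(1)]\ge0$. The assumption on $\Ti$ gives $p(0)\le(1+2\gamma_0)p(1)=2(1-d)p(1)$, and also $p(0)<2/3$. Since $Q^\circ(y)-Q^\circ(1-y)=d(1-2y)$ and $d\le\alpha$, we have $\tilde R(y,0)\ge-c_1(1-2y)$. The even part of $Q^\circ$ is below $d^2\le\alpha d$ on $(\gamma_0,a)$. The even part of $R(\cdot,0)$ therefore exceeds $\alpha[1-p(0)/2-d]\ge c_1(1-d)$.

These two lower bounds form the stationary solution of the two boundary value problems with $m\equiv c_1$ and $\eps=0$. For that solution $I(s)=c_1\int_s^\infty(f_1-\frac12f_1*f_2)\ge0$. Hence $I(s)>0$ for the Gaussian, at all $s\ge0$.

Suppose that $s_\infty<\infty$. Then $R(1/2,s)$ has a positive lower bound. Initially $Q\ge\alpha/3$ on $[1/2,1]$, while $Q^\circ\le\alpha/4$ there. The barrier with $\varrho=0$ and a small constant $b>0$ thus applies on $y>1/2$ for all time. Every cycle then has $\Delta\ge cb^{5/2}$, which contradicts $s_\infty<\infty$.

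\textit{Part (iv), lower bound.} Since $f_1*f_2*1\to2d$, Eq.~(\ref{eq:refl}) gives $R(1/2,s)\ge\eps/7$ for all large $s$. Take $\varrho=\eps/14$, and let $b$ increase from $-d$ to $\varrho$ at speed $\varrho/2$ and then stay constant. On $y>1/2$ this barrier starts from zero and satisfies $B_s\le\varrho$. On the boundary, $B(1/2)\le d^2/2+2\varrho\le Q(1/2)$. So all late cycles have $\Delta\ge c\eps^{5/2}$.

\textit{Part (iv), upper bound.} For large $S$, Eq.~(\ref{eq:energy}) gives $\alpha U(S)+a\int_0^S\mu[\xi]\,ds\le2\eps S$. Integrate Eq.~(\ref{eq:R}) over $y>a+\xi'$, for any $\xi'\ge0$, and use $a\langle\xi_+\rangle\le U$:
\[
\int_0^S|Q_y(a+\xi',s)|\,ds\le\alpha\langle\xi_+\rangle_S+\int_0^S\mu[\xi]\,ds\le4\eps S .
\]
Set $w=32\eps$. The averages of $\mu[\xi]$ and of $Q(a)-Q(a+w)$ over $[0,S]$ are at most $w/8$ and $w^2/8$. By Markov's inequality, these quantities are at most $w/2$ and $w^2/2$ simultaneously on at least half of $[0,S]$.

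At such instants, at least half of the events have $\xi<w$. Hence $u<w$, and $ds/dt=\alpha Y\le2[Q(a)-Q(a+w)]\le w^2$. The real time spent with $u<w$ is therefore at least $S/2w^2$. This is a fraction at most $C\sqrt w$ of the total time $t$, so $S/t\le Cw^{5/2}$. $\square$

\subsection*{S3. The linear problem}

The prepared state has $R(\cdot,0)=W_{\rm lin}(\cdot,0)+O(\eta^2)$ on $[0,a]$, where
\[
W_{\rm lin}(y,0)=\eta\varphi(ya_*/a)+\eps\,[(a-y)+(\gamma_0-y)_+].
\]
The second term is the change of $-Q^\circ$ with the amplitude. Let $W_{\rm lin}$ solve Eq.~(\ref{eq:lin}) with these data. Multiplying the Laplace-transformed equation by $\sinh ky$ and integrating gives
\[
\big(\sinh ka+\tfrac13\sinh k\gamma_0\big)\,\hat h=\eps/k+\int_0^aW_{\rm lin}(y,0)\sinh ky\,dy .
\]
This yields Eqs.~(\ref{eq:hlin}) and (\ref{eq:laplace}) when $\gamma_0$ is replaced by $\gamma_*$. That replacement changes $\hl$ and $\ell$ by $O(\eta|\eps|)=o(\ell)$, uniformly in $s$, so we do not distinguish the two versions.

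Let $f_3\ge0$ have the transform $\sinh k\gamma_*/\sinh ka_*$. Its total weight is $\gamma_*/a_*<1$. Then $\chi=1+\frac23\chi_1$, where $\chi_1=f_3*(1-\chi_1/3)$. Iteration gives $0\le\chi_1\le1$, so $\chi\ge1$.

On the lines ${\rm Re}\,(\theta a)=(n\pm\frac12)\pi$, and at large $|{\rm Im}\,\theta|$, we have $|\sin\theta a|>\frac13|\sin\theta\gamma_0|$. By Rouch\'e's theorem each strip contains exactly one root, which is real by conjugation symmetry. Moreover $|\theta_na-n\pi|\le\arcsin\frac13<0.34$. Also $\theta_1a>\pi$, because both sines are positive for $0<\theta a<\pi$. These bounds give the stated range of $\psi$. Together with $a_*^2\ge2\alpha$, they give $(\alpha\lambda_1)^{-1}>0.16>1/9>\kappa_+$, as needed in Eq.~(\ref{eq:cusp}).

The energy of the linear solution is $(a^4-\gamma_0^4)/24\alpha+\alpha^{-1}\int_0^ayW_{\rm lin}\,dy$, and $\frac d{ds}\int_0^ayW_{\rm lin}\,dy=\eps-(a+\gamma_0/3)\hl$. Its steady state is $\eps\chi_\infty[(a-y)+\frac13(\gamma_0-y)_+]$. Expanding to first order in $\eps$ gives the right-hand side of Eq.~(\ref{eq:U}).

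Finally, let $\|F\|$ be the sum of $|\int_0^ayF\,dy|$ and the H\"older norm $C^{1,1/2}$ of $F$ on $[1/2,a]$. Let $\Gamma(y,y',\sigma)$ be the Green function of Eq.~(\ref{eq:lin}) with zero boundary values. Then
\begin{equation}\label{eq:green}
\Big\|\int\Gamma F\,dy'\Big\|\le C(1+\sigma^{-3/4})e^{-\lambda_1\sigma}\sup|F|,\qquad
\|\Gamma\|+\|\Gamma_{y'}\|+\|\Gamma_\sigma\|\le Ce^{-\lambda_1\sigma}\quad(y'\le\gamma_0).
\end{equation}
For $\sigma\ge1$ these follow from the expansion over the simple poles $-\lambda_n$. For $\sigma\le1$ they follow from Duhamel's formula and the usual Dirichlet heat kernel bounds, since $[0,\gamma_0]$ is at a positive distance from $[1/2,a]$. In the same way, $\|W_{\rm lin}\|\le C\ell$.

\subsection*{S4. Proof of Theorem 2}

It suffices to prove the theorem for small $\nu$, with $\nu$ replaced in the statement by a fixed multiple of it. The ratio $\hl/\ell$ is bounded and uniformly continuous in $s$, uniformly in $\eta$ and $g$. We can therefore choose a smooth $H(s)$ with
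\[
|\hl|+\nu\ell\le H\le|\hl|+2\nu\ell,\qquad|H'|\le\Lambda H/2,
\]
where $\Lambda$ depends on $\nu$ but not on $\eta$. Note that $H(0)\asymp\eta$. Set $w=KH$ and $M=K^{3/2}H^2$, with $K$ a large constant. Below, $c$ and $C$ are independent of $K$ and $\nu$. The symbols $O(\cdot)$ and $o(1)$ refer to $\eta\to0$ at fixed $K$ and $\nu$.

On $[0,a]$, write $R=W+Z$, where
\[
Z_s=Z_{yy}-\Lambda Z,\qquad Z(0,s)=0,\qquad Z(a,s)=m(s)=Q(a,s),\qquad Z(\cdot,0)=R(\cdot,0)-W_{\rm lin}(\cdot,0).
\]
Then $W$ has the same initial and boundary values as $W_{\rm lin}$, and it obeys $W_s=W_{yy}-\mathbf 1_{\gamma_0-u<y<\gamma_0}+\Lambda Z$. Put $h=-W_y(a,s)$ and $E=W-W_{\rm lin}$. We show that the bounds
\begin{equation}\label{eq:boot}
\Delta\le w^{5/2},\qquad m\le M,\qquad\|E\|\le\nu\ell
\end{equation}
hold for all time. They hold strictly at $t=0$ for large $K$, where $s=0$ for negative times. By continuity, it is enough to assume them up to some time and deduce strict inequalities there.

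Under this assumption, $M$ is a supersolution of the equation for $Z$, so $|Z|\le M$. Consequently
\begin{equation}\label{eq:edge}
|R(a+\xi)+h\xi|\le M+C\ell|\xi|^{3/2}\quad(\tfrac12-a\le\xi\le0),\qquad|h-\hl|\le\nu\ell .
\end{equation}
Over an internal time $O(\ell)$, the weights $\ell$, $H$, $w$, and $M$ change only by a factor $1+o(1)$.

\textit{Step 1: tails and activity.} The moment $A=\alpha\langle\xi_+^2\rangle$ obeys $dA/ds=2m-\mu[\xi^2]$. Elements with $\xi\ge w$ contribute at least $A-Mw^2$ to it. The one-cycle estimate therefore gives
\[
A(t+\Tcy)\le A(t)-c\sqrt w\,[A(t)-Mw^2]+CMw^{5/2}.
\]
During the first cycle $A\le CMw^2$, since $A(0)\le C\eta^4$. The relative change of $Mw^2$ per cycle is $O(w^{5/2})\ll\sqrt w$. By induction $A\le CMw^2$ throughout, and so
\begin{equation}\label{eq:tail}
Q(a+\xi)\le CM\min(1,w^2/\xi^2)\qquad(\xi>0).
\end{equation}
Integrating $\alpha Y\le\sum_\pm Q(a+u_\pm)$ over a cycle gives $\Delta\le CM\sqrt w=CK^{-1/2}w^{5/2}$. This improves the first bound for large $K$.

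\textit{Step 2: mass in the layer.} For $y>1/2$, $R$ is a subsolution of the heat equation. Propagate it with the Gaussian kernel over an internal time $\sigma=K^{1/2}w^2$, and evaluate the result at $y=a$. The boundary at $y=1/2$ contributes an exponentially small amount. Half of the Gaussian weight lies at $\xi<0$, where Eq.~(\ref{eq:edge}) applies with $|h|\le H$. The other half sees $\int_a^\infty R\,dy\le CMw$. Hence
\[
m\le[\tfrac12+o(1)]M+CH\sqrt\sigma+CMw/\sqrt\sigma\le[\tfrac12+o(1)+CK^{-1/4}]\,M .
\]
If $s<\sigma$, we propagate instead the initial bound $R\le C\eta(\eta+|\xi|)$, which gives $m\le CK^{-1/4}M$. This improves the second bound. We now fix $K$, independently of $\nu$.

\textit{Step 3: mean overshoot and lag.} Let $J$ be any interval of internal time of length at most $1$. Multiply Eq.~(\ref{eq:R}) by a smooth cutoff, equal to $1$ for $\xi\ge0$ and to $0$ for $\xi\le-\sqrt\ell$, with $\ell$ evaluated at the start of $J$. By Eqs.~(\ref{eq:edge}) and (\ref{eq:tail}), the integral of $R$ against the cutoff is $O(\ell^2)$. The diffusion term gives $h+O(\ell^{5/4})$, and the sink gives $-\mu[\xi]$. Using also the equation for $A$ and $u<\xi$, we obtain
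\begin{equation}\label{eq:over}
\int_J(\mu[\xi]-h)\,ds=O(\ell^{5/4}),\qquad\int_Ju^2ds\le\int_J\mu[\xi^2]\,ds=O(\ell^2).
\end{equation}

Next consider one complete cycle, for which $\Delta=O(\ell^{5/2})$. The noise moves an element by more than $\ell^{6/5}$ with probability at most $C\exp(-c\ell^{12/5}/\Delta)=O(\Delta\ell^{10})$. Such paths contribute $O(\Delta\ell^2)$ to the sum of $u+\xi$ over events. Condition on any other noise path, and on the starting overshoot $\xi_0$.

If $\xi_0\le\ell^{11/10}$, any event has $u<\xi\le2\ell^{11/10}$. Otherwise the element yields at most once, at unit rate during the window $u_\pm(t)<\xi_0+O(\ell^{6/5})$. For small $\xi_0$ this window has length $\asymp\sqrt{\xi_0}$, so the yield time is uniform on it up to a relative error $O(\sqrt{\xi_0})$. On the window, $u$ is quadratic in time up to a relative error $O(\xi_0)$. The mean of $u$, given that an event occurs, is thus $\xi_0/3+O(\xi_0^{3/2}+\ell^{6/5})$. When $\xi_0$ is not small, this estimate is trivial.

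In all cases the mean of $u-\xi/3$ per event is $O(\xi^{3/2}+\ell^{11/10})$. The incomplete cycles at the ends of $J$ contribute at most $C\langle\xi_+\rangle=O(\ell^3)$. Summing over cycles and using Eq.~(\ref{eq:over}) with H\"older's inequality gives
\begin{equation}\label{eq:lag}
\int_J(u-h/3)\,ds=O(\ell^{11/10}).
\end{equation}

\textit{Step 4: the interior.} The error $E$ solves Eq.~(\ref{eq:lin}) with zero data and the additional source
\[
(h/3-u)\,\delta(y-\gamma_0)+\big[u\,\delta(y-\gamma_0)-\mathbf 1_{\gamma_0-u<y<\gamma_0}\big]+\Lambda Z .
\]
We apply Eq.~(\ref{eq:green}) on each unit interval of internal time. For the first term, we integrate by parts in time and use Eq.~(\ref{eq:lag}). The second term is $O(u^2)$ when tested against a Lipschitz function of $y$, and is controlled by Eq.~(\ref{eq:over}). The third is $O(\ell^2)$. Therefore
\[
\|E(s)\|=O\Big(\sum_{0\le j\le s}e^{-\lambda_1(s-j)}\ell(j)^{11/10}\Big)=O\big(\eta^{1/10}\ell(s)\big).
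\]
This improves the third bound, so Eq.~(\ref{eq:boot}) holds for all time.

\textit{Step 5: conclusions.} The bounds on $E$, $Z$, and the tail show that $U$ differs from its linear value by at most $C\nu\ell$. With Sec.~S3 this proves (c).

If $\hl(S)\le-4\nu\ell(S)$, uniform continuity gives an interval before $S$, of length independent of $\eta$, on which $\hl\le-2\nu\ell$. If $s$ reached $S$, we would have $h\le-\nu\ell$ on this interval. Since $\mu[\xi]\ge0$, this contradicts Eq.~(\ref{eq:over}), and (b) follows.

Finally, let $\hl\ge4\nu\ell$ on $[0,S]$. Then $H\asymp\hl$ and $h\ge H/2$, and the upper bound in (a) is the first bound of Eq.~(\ref{eq:boot}). For the lower bound, use the barrier with $b=H/4$ and $\varrho=\ell$ in the region $\xi>-\sqrt\ell$. There $B_s\le O(\ell^{3/2})\le\varrho$. On the boundary $\xi=-\sqrt\ell$, Eq.~(\ref{eq:edge}) gives
\[
Q-B\ge(h-H/4)\sqrt\ell-O(\ell^{7/4})>0 .
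\]
Initially $Q=\frac12[1+O(\eta)]\,[\hl(0)+O(\eta^2)-\xi]_+^2\ge B$ in this region. Hence $Q\ge B$ as long as $s\le S$, and each cycle has $\Delta\ge cH^{5/2}$. In particular $s$ passes $S$ in finite time, which proves (a). $\square$

\begin{thebibliography}{99}
\bibitem{reviews} D. Bonn \textit{et al.}, Rev. Mod. Phys. \textbf{89}, 035005 (2017); A. Nicolas, E. E. Ferrero, K. Martens, and J.-L. Barrat, Rev. Mod. Phys. \textbf{90}, 045006 (2018).
\bibitem{cyclic} D. Fiocco, G. Foffi, and S. Sastry, Phys. Rev. E \textbf{88}, 020301 (2013); I. Regev, T. Lookman, and C. Reichhardt, Phys. Rev. E \textbf{88}, 062401 (2013); T. Kawasaki and L. Berthier, Phys. Rev. E \textbf{94}, 022615 (2016).
\bibitem{Yeh} W.-T. Yeh, M. Ozawa, K. Miyazaki, T. Kawasaki, and L. Berthier, Phys. Rev. Lett. \textbf{124}, 225502 (2020).
\bibitem{Bhaumik} H. Bhaumik, G. Foffi, and S. Sastry, Proc. Natl. Acad. Sci. USA \textbf{118}, e2100227118 (2021).
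\bibitem{Maity} S. Maity, H. Bhaumik, S. Athani, and S. Sastry, arXiv:2409.17384.
\bibitem{Sastry} S. Sastry, Phys. Rev. Lett. \textbf{126}, 255501 (2021); M. Mungan and S. Sastry, Phys. Rev. Lett. \textbf{127}, 248002 (2021).
\bibitem{Liu} C. Liu, E. E. Ferrero, E. A. Jagla, K. Martens, A. Rosso, and L. Talon, J. Chem. Phys. \textbf{156}, 104902 (2022).
\bibitem{Khandare} P. Khandare and S. Sastry, arXiv:2602.06174; S. Maity, P. Khandare, H. Bhaumik, P. Sollich, and S. Sastry, arXiv:2602.21807. The numerical fatigue exponents quoted for this lattice model are $2.2$ for well annealed and $1$ for poorly annealed samples.
\bibitem{Walker} S. B. Walker and S. M. Fielding, arXiv:2610.29615. This work also represents annealing by the width of a Gaussian strain distribution, and solves the dilute absorbing regime.
\bibitem{PSS} J. T. Parley, S. Sastry, and P. Sollich, Phys. Rev. Lett. \textbf{128}, 198001 (2022).
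\bibitem{HL} P. H\'ebraud and F. Lequeux, Phys. Rev. Lett. \textbf{81}, 2934 (1998).
\bibitem{Sarkar} D. Sarkar, J. N. Nampoothiri, M. Mungan, J. T. Parley, P. Sollich, and S. Sastry, arXiv:2505.14912.
\bibitem{CCG} E. Canc\`es, I. Catto, and Y. Gati, SIAM J. Math. Anal. \textbf{37}, 60 (2005).
\bibitem{layers} P. Sollich, J. Olivier, and D. Bresch, J. Phys. A \textbf{50}, 165002 (2017); J. T. Parley and P. Sollich, arXiv:2310.07843.
\end{thebibliography}

\end{document}
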